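\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\PSPACE}{\mathsf{PSPACE}}
\newcommand{\EXPSPACE}{\mathsf{EXPSPACE}}
\newcommand{\NP}{\mathsf{NP}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\loc}[1]{\lVert #1\rVert_{\mathrm{loc}}}
\newcommand{\val}{\mathit{val}}

\title{The Complexity of Newman and Height-One Multiples}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study whether a given integer polynomial has a nonzero multiple whose coefficients all lie in a prescribed finite set. For polynomials with no root on the unit circle, exhaustive search is known to decide this question. We prove that it is $\PSPACE$-complete for every set containing $0$ and $1$, and that the smallest multiple may have exponential degree. We also prove that it is $\PSPACE$-hard to decide whether an algebraic number is a root of a nonzero polynomial with coefficients in $\{-1,0,1\}$, and hence whether a Bernoulli convolution has exact overlaps.
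\end{abstract}

\section{Introduction}

Polynomials with restricted coefficients appear in Diophantine approximation, in numeration systems, and in fractal geometry. Given a finite set $D\subset\Z$ of \emph{digits}, a basic question is which integer polynomials divide a nonzero polynomial with all coefficients in $D$. The digits $\{0,1\}$ give the \emph{Newman} multiples, and the digits $\{-1,0,1\}$ give the \emph{height-one} multiples. The latter govern Bernoulli convolutions: the maps $z\mapsto\lambda z\pm1$ have exact overlaps precisely when $\lambda$ is a root of a height-one polynomial (see~\cite{Varju}).

There are simple necessary conditions and simple sufficient ones. The nonzero roots of a Newman polynomial lie in an explicit annulus and are not positive reals~\cite{OP}. Every integer polynomial of Mahler measure less than $2$ has a height-one multiple~\cite{BV}. Beyond such conditions the answers look irregular. For example, $x^3-x+1$ divides $x^5+x^4+1$, whereas its square has no Newman multiple at all~\cite{DJS}.

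Call a polynomial \emph{hyperbolic} if it has no root on the unit circle. For monic hyperbolic polynomials the question can be decided by exploring a finite graph~\cite{DJS}, but this graph may be exponentially large. Hence it is natural to ask whether the search can be replaced by an efficient arithmetic criterion, or at least confined to multiples of polynomial degree. To our knowledge, no lower complexity bound was known, not even $\NP$-hardness.

In this paper we determine the complexity. The coefficients of a product $PG$ are weighted sums of the coefficients of $G$ over a sliding window. We show that a single sum of this kind can enforce many independent constraints on $G$, and that these constraints can describe a computation. The main obstacle is that nothing bounds the coefficients of $G$ in advance, so that different parts of $P$ might cancel each other in unintended ways.

\smallskip\noindent
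\textbf{Results.} Let $D$ be any finite set of integers containing $0$ and $1$.

\smallskip\noindent
(A) Deciding whether a hyperbolic polynomial has a nonzero multiple with coefficients in $D$ is $\PSPACE$-complete. For Newman multiples this holds even for inputs of height one. For height-one multiples it holds for inputs of height two.

\smallskip\noindent
(B) If the input is a list of nonzero terms with exponents in binary, the problem is $\EXPSPACE$-complete.

\smallskip\noindent
(C) There are polynomials of arbitrarily large degree $d$, with bounded height and boundedly many terms, that have such multiples, but only of degree $2^{\Omega(d)}$.

\smallskip\noindent
(D) If $D=-D$, then (A) holds for irreducible inputs. Consequently, it is $\PSPACE$-hard to compute the least height of a nonzero integer polynomial vanishing at a given algebraic number, and to detect exact overlaps of a Bernoulli convolution.

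\smallskip
Thus, unless $\NP=\PSPACE$, the divisors of Newman polynomials and the roots of height-one polynomials have no characterization by short, efficiently checkable certificates. Our lower bounds do not cover the Littlewood digits $\{-1,1\}$. We also do not settle decidability for polynomials with roots on the unit circle.

\smallskip\noindent
\textbf{Related work.}
The search procedure goes back to Lau~\cite{Lau} for Pisot numbers, and was used by Borwein and Hare~\cite{BH} and by Hare and Mossinghoff~\cite{HM}. Akiyama, Thuswaldner and Za\"imi~\cite{ATZ} showed that the least height in (D) is computable when no conjugate has modulus one. The closest work is that of Drungilas, Jankauskas and \v{S}iurys~\cite{DJS}, who decide the problem in (A) for all monic hyperbolic polynomials and all finite digit sets. Our upper bound is a space analysis of this kind of search. Idris and Sac-\'Ep\'ee~\cite{IS} recently searched for Newman multiples of bounded degree by integer programming. By (C), such a search needs an exponential degree bound to be complete in general.

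Hardness is known for some neighbouring problems. Feng, Liu, Luo and Pan~\cite{FLLP} prove $\NP$-hardness of the shortest vector problem in the maximum norm for ideals of $\Z[x]/(x^n+1)$. There the length of the vector is fixed by the input, whereas our multiples have unbounded degree. Boege, Hofer and Kahle~\cite{BHK} prove that it is undecidable whether a multivariate ideal contains a trinomial. That problem restricts the number of terms rather than the coefficients.

Several of our tools come from earlier work. We use the flat Littlewood polynomials of Balister, Bollob\'as, Morris, Sahasrabudhe and Tiba~\cite{BBMST}, the standard product construction of Newman polynomials with large minimum modulus (see~\cite{Mercer}), and Spencer's hyperbolic cosine method~\cite{Spencer}. Tying each symbol to the symbol a fixed distance earlier is the mechanism of corridor tiling~\cite{vEB}. Br\'azdil, Forejt, Ku\v{c}era and Novotn\'y~\cite{BFKN} enforce such a tie by bounds on overlapping window sums, in a hardness proof for games. Labels with distinct sums are a familiar way to make constraints translation invariant, as in the hardness results for circulant graphs~\cite{CGV}.

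\section{Preliminaries}

A \emph{series} is a Laurent series $X=\sum_{t\in\Z}X[t]x^t$ with absolutely summable coefficients. We also view it as a function on the unit circle. The norms $\norm{X}_1$, $\norm{X}_2$, $\norm{X}_\infty$ always refer to the coefficient sequence, and $\norm{X}_\infty$ is the \emph{height} of $X$. We have $\norm{XY}_1\le\norm{X}_1\norm{Y}_1$ and $\norm{XY}_\infty\le\norm{X}_1\norm{Y}_\infty$. By Parseval's identity, $\norm{X}_2$ is the quadratic mean of $X$ on the circle. If $P$ is hyperbolic, then $1/P$ is a series.

A \emph{$D$-multiple} of $P\in\Z[x]$ is a nonzero polynomial $PG$, where $G\in\Z[x]$, whose coefficients lie in $D$. The \emph{digit-multiple problem} for $D$ asks whether a given hyperbolic $P$ has a $D$-multiple. The input is \emph{dense} if all coefficients are listed, and \emph{lacunary} if only the nonzero terms are listed. Numbers are written in binary, and inputs are dense unless stated otherwise.

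Besides standard facts, we use the following two theorems. The second is a weak form of the result in~\cite{BM}.

\begin{theorem}[\cite{BBMST}]\label{thm:flat}
There are constants $c_1,c_2>0$ such that for every $d\ge2$ some polynomial of degree $d$ with all $d+1$ coefficients in $\{-1,1\}$ has modulus between $c_1\sqrt d$ and $c_2\sqrt d$ everywhere on the unit circle.
\end{theorem}

\begin{theorem}[\cite{BM}]\label{thm:house}
There is a constant $c_3>0$ such that every nonzero algebraic integer of degree $d$, other than a root of unity, has a conjugate of modulus at least $1+c_3/d^3$.
\end{theorem}

\section{The Digit-Multiple Problem}

Section~\ref{sec:upper} gives the upper bounds, and Section~\ref{sec:lower} shows that they are tight.

\subsection{Solving the Problem for Hyperbolic Polynomials}\label{sec:upper}

\begin{theorem}\label{thm:upper}
For every finite $D\subset\Z$, the digit-multiple problem is in $\PSPACE$ for dense inputs and in $\EXPSPACE$ for lacunary inputs.
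\end{theorem}

\begin{proof}
Let $P$ have leading coefficient $a$, roots $\alpha_1,\dots,\alpha_d$, and dense size $s$. The polynomial $a^{2d}\prod_{i,j}(x+1-\alpha_i\alpha_j)$ has integer coefficients with $s^{O(1)}$ bits. Each $|\alpha_i|^2-1$ is a nonzero root of it, so $\bigl||\alpha_i|-1\bigr|\ge2^{-s^{O(1)}}$. Expanding each $1/(x-\alpha_i)$ as a geometric series gives
\[
\norm{1/P}_1\le\prod_i\bigl||\alpha_i|-1\bigr|^{-1}\le2^{s^{O(1)}}.
\]
Hence, if $PG$ is a $D$-multiple, the coefficients of $G$ have $s^{O(1)}$ bits. We guess them one by one, store only the last $d+1$, and check each coefficient of $PG$ as soon as it is determined. This takes nondeterministic polynomial space, and Savitch's theorem applies. A lacunary input is first written out in dense form.
\end{proof}

\subsection{Lower Bounds for the Digit-Multiple Problem}\label{sec:lower}

From now on, $D\supseteq\{0,1\}$ is a fixed finite set, and implicit constants may depend on it. Our main result is the following.

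\begin{theorem}\label{thm:main}
\leavevmode
\begin{enumerate}
\item The digit-multiple problem for $D$ is $\PSPACE$-hard, even for monic inputs of bounded height. Height $1$ suffices for $D=\{0,1\}$, and height $2$ suffices for $D=\{-1,0,1\}$.
\item For lacunary inputs, the problem is $\EXPSPACE$-hard.
\item There are monic hyperbolic polynomials $P$ of arbitrarily large degree, with bounded height and boundedly many terms, whose smallest $D$-multiple exists and has degree $2^{\Omega(\deg P)}$.
\end{enumerate}
\end{theorem}

We first encode a computation by several constraints on a common cofactor, and then merge these constraints into one. A \emph{system} is a finite set $\E\subset\Z[y]$ of polynomials of height one with $1\in\E$. Its \emph{size} is $\sum_{E\in\E}\norm{E}_1$, and its \emph{degree} is the largest degree of a member. A \emph{solution} is a nonzero $G\in\Z[y]$ such that $EG$ has coefficients in $\{0,1\}$ for every $E\in\E$.

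We consider a fixed deterministic machine $\M$ whose tape has $W$ cells and contains a nonempty input word $v$ padded with blanks between two end markers. We assume that $W\equiv2\pmod4$ and $W\ge|v|+3$.

\begin{lemma}\label{lem:machine}
From $v$ and $W$ we can compute, in time polynomial in $|v|$ and $\log W$, a system $\E$ of size $|v|^{O(1)}$ and of degree between $W$ and $W\cdot O(|v|^{O(1)})$, which has a solution if and only if $\M$ accepts. The degree of every solution is at least the number of steps that $\M$ takes to accept.
\end{lemma}

\begin{proof}[Proof (sketch)]
A solution is the indicator of a finite set of integers. The polynomial $1+y^d$ forbids two elements at distance $d$, and the polynomial $\sum_{h\in H}y^h-1$ forces every element to have a partner at a distance from $H$. We place the $i$-th symbol of the computation near $2iM$, for a suitable $M$, and record its type by a small displacement. Forbidden distances near $2WM$ compare each configuration with the previous one. Following partners leads forward through the computation and can turn back only at an accepting symbol. Since the set is finite, it must turn back. Appendix~\ref{app:machine} contains the full proof.
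\end{proof}

The merging step will only detect that certain products have height at most one. The next lemma shows that this is enough. For a system $\E$, let $(X_1,Y_1),\dots,(X_r,Y_r)$ list, for every $E\in\E$, all pairs of members of the family $\{0,E\}\cup\{y^j: E[j]\ne0\}$.

\begin{lemma}\label{lem:signs}
If $G$ is a solution of $\E$, then all $X_cG$ and $Y_cG$ have coefficients in $\{0,1\}$. Conversely, if $G\in\Z[y]$ is nonzero and $\norm{(X_c-Y_c)G}_\infty\le1$ for all $c$, then $\E$ has a solution of degree at most $\deg G$.
\end{lemma}

\begin{proof}
The first claim holds because $1\in\E$. For the converse, the pair $(1,0)$ shows that $G$ has height one. After a change of sign, its positive part $G^+$ is nonzero. Fix $E\in\E$ and $t\in\Z$, and consider the values $G[t-j]$ with $E[j]\neq0$. If none of them is $1$, then $(EG^+)[t]=0$. Otherwise, let $G[t-j]=1$. The pairs $(y^j,y^{j'})$ show that none of the values is $-1$, so $(EG^+)[t]=(EG)[t]$. This number is at least $0$ by the pair $(E,y^j)$, and at most $1$ by the pair $(E,0)$.
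\end{proof}

We merge the pairs using two ingredients, both constructed in Appendix~\ref{app:ingredients}. The first is a \emph{carrier} $R$ that is large on the whole circle. It will force every admissible cofactor to be sparse. The second is a family of nearly uncorrelated \emph{signatures} $\sigma_c$, which will let us read off the pairs one at a time.

\begin{lemma}\label{lem:carrier}
There is an integer $m\ge2$ such that, for every power $n$ of $m$, we can compute in time $n^{O(1)}$ a polynomial $R$ of degree less than $n$ with coefficients in $\{0,1\}$ such that $R(0)=1$ and $|R|\ge n^{0.49}$ on the unit circle.
\end{lemma}

\begin{lemma}\label{lem:signatures}
Let $R$ be as above, let $r,\ell\le n$, and put $J=1+x+\dots+x^{\ell-1}$. In time $n^{O(1)}$ we can compute polynomials $\sigma_1,\dots,\sigma_r$ of degree $\ell-1$ with coefficients $\pm1$ such that
\[
\Bigl|\sum_{j=0}^{\ell-1}\sigma_c[j]\,C[j+h]\Bigr|=O(\sqrt\ell\log n)
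\]
for all $c$, all $C\in\{R,J,\sigma_1,\dots,\sigma_r\}$ and all $h\in\Z$, except when $C$ is $\sigma_c$ itself and $h=0$.
\end{lemma}

Now we define the polynomial $P$ associated with $\E$. Fix $p,q\in D$ such that
\begin{equation}\label{eq:pq}
p+q\in D\qquad\text{and}\qquad \max D-\min D<2|p-q|.
\end{equation}
If $\min D=-\max D$, we take $p=\max D$ and $q=-p$. Otherwise we take a digit $p$ of largest absolute value and $q=0$.

Put $e=r+\sum_c(\norm{X_c}_1+\norm{Y_c}_1)$. Let $n$ be the least power of $m$ with $n\ge\max\{n_0,e^{100}\}$, where $n_0$ is a sufficiently large constant. Asymptotic notation below refers to $n\to\infty$ and is uniform in $\E$. Put
\[
\ell=\lceil n^{0.17}\rceil,\qquad k_c=n+(c-1)\ell,\qquad k=n+r\ell,\qquad K=5\cdot2^u,
\]
where $u$ is least with $2^u\ge k+3$. Let $w$ be one more than the degree of $\E$, and let $\nu$ be the odd one of $k+1,k+2$. We define
\begin{align*}
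B_c&=x^{k_c}\Bigl(\tfrac{p+q}2\,J(x)\,(X_c+Y_c)(x^K)+\tfrac{p-q}2\,\sigma_c(x)\,(X_c-Y_c)(x^K)\Bigr),\\
P&=R+B_1+\dots+B_r+\varepsilon x^{k}+x^{Kw+\nu},
\end{align*}
where $\varepsilon\in\{0,1\}$ makes $P(1)$ even.

The summands of $P$ use disjoint sets of exponents modulo $K$, all in $[0,K/5)$. For $0\le j<\ell$, the residue class $k_c+j$ carries $pX_c+qY_c$ if $\sigma_c[j]=1$, and $qX_c+pY_c$ otherwise. So $P$ is a monic integer polynomial of odd degree, with $P(0)=1$ and height at most $|p|+|q|$. Since $\norm{P-R}_1=O(\ell e)=O(n^{0.18})$, we have
\begin{equation}\label{eq:large}
|P|\ge n^{0.49}/2\quad\text{on the unit circle.}
\end{equation}
In particular, $P$ is hyperbolic. The parity conditions, the factor $5$ in $K$, and the series $Z$ in the next lemma are needed only in Section~\ref{sec:algebraic}.

\begin{lemma}\label{lem:separation}
Let $Z$ be a series with $\norm{Z}_1\le n^{0.01}$, and let $G\in\Z[x]$. If $F=(P+Z)G$ has coefficients in $D$, then $\norm{(X_c-Y_c)(x^K)\,G}_\infty\le1$ for every $c$.
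\end{lemma}

\begin{proof}
Put $U=1/R$, $E=P+Z-R$ and $T=\lceil n^{1.05}\rceil$. Then $F=(R+E)G$, $\norm{F}_\infty=O(1)$ and $\norm{E}_1=O(n^{0.18})$.

\smallskip\noindent
\emph{Step 1: $G$ is close to $UF$.} For a smooth function $X$ on the circle with derivative $X'$ in the angle, the Cauchy--Schwarz inequality gives
\[
\sum_{|j|\le T}|X[j]|\le\sqrt{2T+1}\,\norm{X}_2,\qquad
\sum_{|j|>T}|X[j]|\le\sqrt{2/T}\,\norm{X'}_2 .
\]
We have $\norm{U}_2\le n^{-0.49}$ and $\norm{U'}_2\le n^{-0.98}\norm{R'}_2\le n^{0.52}$. For $U^2$ both bounds gain a factor $O(n^{-0.49})$. Therefore
\begin{equation}\label{eq:U}
\sum_{|j|>T}|U[j]|=O(n^{-0.005}),\qquad \norm{U}_1=O(n^{0.035}),\qquad\norm{U^2}_1=O(n^{-0.455}).
\end{equation}
Substituting the identity $G=UF-UEG$ into itself yields
\[
G-UF=-U^2EF+U^2E^2G .
\]
Both $\norm{U^2E}_1$ and $\norm{U^2E^2}_1$ are $O(n^{-0.095})$. Thus $\norm{G}_\infty\le O(n^{0.035})+O(n^{-0.095})\norm{G}_\infty$. As $G$ is a polynomial, $\norm{G}_\infty$ is finite. Hence $\norm{G}_\infty=O(n^{0.035})$, and so $\norm{G-UF}_\infty=O(n^{-0.06})$.

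\smallskip\noindent
\emph{Step 2: $G$ is sparse.} Let $\loc{X}$ be the supremum of $\sum_{t\in I}|X[t]|$ over all intervals $I$ of $T$ integers. Note that $\loc{XY}\le\norm{X}_1\loc{Y}$. Fix such an interval $I$, and obtain $F_I$ from $F$ by deleting the terms at distance more than $T$ from $I$. By Step~1 and the first bound in~\eqref{eq:U}, we have $|G[t]-(UF_I)[t]|\le1/2$ for $t\in I$. Since $G[t]$ is an integer, it follows that $|G[t]|\le G[t]^2\le4|(UF_I)[t]|^2$. Summing over $I$, we get
\[
\sum_{t\in I}|G[t]|\le4\norm{UF_I}_2^2\le4n^{-0.98}\norm{F_I}_2^2=O(n^{-0.98}\,T).
\]
So $\loc{G}=O(n^{0.07})$.

\smallskip\noindent
\emph{Step 3: reading one pair.} Fix $c$ and $t$, put $g=\bigl((X_c-Y_c)(x^K)G\bigr)[t]$, and define
\[
\psi(X)=\sum_{j=0}^{\ell-1}\sigma_c[j]\,X[t+k_c+j].
\]
For $C\in\{R,J,\sigma_1,\dots,\sigma_r\}$, an integer $i$ and a series $Y$, we have
\[
\psi(x^iCY)=\sum_sY[s]\sum_{j=0}^{\ell-1}\sigma_c[j]\,C[j+t+k_c-i-s].
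\]
The inner sum vanishes unless $s$ lies in an interval of $n+\ell\le T$ integers. By Lemma~\ref{lem:signatures}, it is $O(\sqrt\ell\log n)$, except for the term with $C=\sigma_c$ and $s=t+k_c-i$, where it equals $\ell$.

Apply this to $RG$ and to the two summands of each $B_{c'}G$. The exceptional term occurs once and contributes $\frac{p-q}2\ell g$. All other terms together contribute
\[
O\bigl(\sqrt\ell\log n\cdot e\cdot\loc{G}\bigr)=O(n^{0.165}\log n)=o(\ell).
\]
The remaining part $(Z+\varepsilon x^k+x^{Kw+\nu})G$ of $F$ contributes $O(n^{0.01}\loc{G})=o(\ell)$. Hence $\psi(F)=\frac{p-q}2\ell g+o(\ell)$.

On the other hand, $\sum_j\sigma_c[j]=o(\ell)$ by Lemma~\ref{lem:signatures} with $C=J$. Subtracting the midpoint of $[\min D,\max D]$ from the coefficients of $F$ therefore gives
\[
|\psi(F)|\le\tfrac12(\max D-\min D)\,\ell+o(\ell).
\]
By~\eqref{eq:pq}, we get $|g|<2$ if $n_0$ is large enough. Since $g$ is an integer, we are done.
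\end{proof}

\begin{proposition}\label{prop:merge}
If $G$ is a solution of $\E$, then $P(x)G(x^K)$ is a $D$-multiple of $P$. Conversely, let $\norm{Z}_1\le n^{0.01}$, and let $G\in\Z[x]$ be nonzero. If $(P+Z)G$ has coefficients in $D$, then $\E$ has a solution of degree at most $\deg G$.
\end{proposition}

\begin{proof}
Let $G$ be a solution. Each residue class modulo $K$ of $P(x)G(x^K)$ carries one of
\[
0,\quad G,\quad y^wG,\quad pX_cG+qY_cG,\quad qX_cG+pY_cG .
\]
By Lemma~\ref{lem:signs}, all its coefficients lie in $\{0,1,p,q,p+q\}\subseteq D$.

For the converse, write $G=\sum_{i=0}^{K-1}x^iG_i(x^K)$ and choose $G_i\ne0$. Multiplication by a polynomial in $x^K$ preserves residue classes. So Lemma~\ref{lem:separation} gives $\norm{(X_c-Y_c)G_i}_\infty\le1$ for all $c$, and Lemma~\ref{lem:signs} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Combine Lemma~\ref{lem:machine} with Proposition~\ref{prop:merge} for $Z=0$. The resulting $P$ has a $D$-multiple if and only if $\M$ accepts. The number $K$ and the number of terms of $P$ are polynomial in $|v|$, and the degree of $P$ is at most $W$ times a polynomial in $|v|$. The lacunary form of $P$ is computable in time polynomial in $|v|$ and $\log W$.

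For item~1, let $\M$ decide a $\PSPACE$-complete language and take $W$ polynomial in $|v|$. The height bound $|p|+|q|$ equals $1$ for $D=\{0,1\}$ and $2$ for $D=\{-1,0,1\}$. For item~2, use an $\EXPSPACE$-complete language and an exponential $W$. For item~3, fix $v$, and let $\M$ run a binary counter between the markers and accept when it overflows. Then $P$ has boundedly many terms and degree $\Theta(W)$. It has a $D$-multiple, and every $D$-multiple has degree $2^{\Omega(W)}$.
\end{proof}

\section{The minimal-height problem}\label{sec:algebraic}

To obtain lower bounds for algebraic numbers, we must make the input irreducible. We do this with an Eisenstein-type congruence, which leaves only factors of small degree to be excluded.

\begin{theorem}\label{thm:irreducible}
If $D=-D$, then the digit-multiple problem for $D$ is $\PSPACE$-hard even for monic irreducible inputs of odd degree. Height $2$ suffices for $D=\{-1,0,1\}$.
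\end{theorem}

\begin{proof}
Let $P$ be the polynomial from the proof of Theorem~\ref{thm:main}, item~1, and let $d=\deg P\ge n$. Let $Q$ be the least number of the form $2^u16^j$, $j\ge0$, with $Q\ge d^6$. Then $Q$ is a power of two and $Q\equiv K/5\pmod K$. Put
\[
V(z)=z^3+z^2+z-1,\qquad \widetilde P=V(x^Q)\,P+2 .
\]
The polynomial $\widetilde P$ is computable in polynomial time. It is monic, has odd degree $3Q+d$ and constant term $1$, and has the same height as $P$. Since $|V(e^{i\theta})|^2=4+2\cos\theta-2\cos3\theta>0$, the polynomial $V$ is hyperbolic. By~\eqref{eq:large}, so is $\widetilde P$ when $n_0$ is large.

\smallskip\noindent
\emph{Correctness.} Let $G$ be a solution of $\E$, and put $F=P(x)G(x^K)$. Then
\[
\widetilde P(x)G(x^K)=-F+x^QF+x^{2Q}F+x^{3Q}F+2G(x^K).
\]
The exponents of $F$ lie in $[0,K/5)$ modulo $K$, so the four copies of $F$ do not meet. The class $0$ carries $-G+2G=G$. As $D=-D$, the product is a $D$-multiple.

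Conversely, let $\widetilde PG$ be a $D$-multiple. It equals $(P+Z)\cdot V(x^Q)G$ with $Z=2/V(x^Q)$. The norm $\norm{Z}_1=2\norm{1/V}_1$ is an absolute constant. By Proposition~\ref{prop:merge}, the system $\E$ has a solution.

\smallskip\noindent
\emph{Irreducibility.} Suppose that $\widetilde P$ is a product of two nonconstant monic integer polynomials. Since $P(1)$ is even, $\widetilde P(1)=2P(1)+2\equiv2\pmod4$. So one factor $B$ has an odd value at $1$, that is, it is coprime to $1+x$ modulo $2$. Since $\widetilde P\equiv(1+x)^{3Q}P\pmod2$, the factor $B$ divides $P$ modulo $2$. Hence $\deg B\le d$.

The roots of $B$ are nonzero and are not roots of unity. By Theorem~\ref{thm:house}, one of them, say $\beta$, satisfies $|\beta|\ge1+c_3/d^3$. Thus $|V(\beta^Q)|\ge2^{\Omega(d^3)}$.

However, $V(\beta^Q)P(\beta)=-2$, so $P(\beta)$ is a nonzero algebraic integer, and its norm has modulus at least $1$. The roots of $\widetilde P$ are bounded because its height is bounded. So every conjugate of $P(\beta)$ has modulus at most $2^{O(d)}$, which gives $|P(\beta)|\ge2^{-O(d^2)}$. Therefore $|V(\beta^Q)|\le2^{O(d^2)}$, a contradiction for large $n_0$.
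\end{proof}

In the following corollary, an algebraic number is given by its minimal polynomial over $\Z$ and, in item~2, by an isolating interval.

\begin{corollary}
For algebraic numbers with no conjugate on the unit circle, the following problems are $\PSPACE$-complete.
\begin{enumerate}
\item For any fixed integer $H\ge1$: given $\alpha$, decide whether it is a root of a nonzero integer polynomial of height at most $H$.
\item Given $\lambda\in(0,1)$, decide whether two different sequences of the maps $z\mapsto\lambda z+1$ and $z\mapsto\lambda z-1$ have the same composition.
\end{enumerate}
\end{corollary}

\begin{proof}
Item~1 follows from Gauss's lemma and Theorems~\ref{thm:upper} and~\ref{thm:irreducible} with $D=\{-H,\dots,H\}$. Two compositions in item~2 can agree only if they have the same length, and subtracting their constant terms shows that item~2 is item~1 for $\alpha=\lambda$ and $H=1$. The polynomial $\widetilde P$ has odd degree, so it has a real root $\alpha\notin\{0,\pm1\}$. One of the numbers $\pm\alpha^{\pm1}$ lies in $(0,1)$, and it can be isolated in polynomial time. Neither negation nor inversion changes the answer.
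\end{proof}

\newpage
\appendix
\begin{center}\LARGE\bf Technical Appendix\end{center}

\noindent
Auxiliary notation is local to each proof.

\section{Proofs for Section~\ref{sec:lower}: Machines and Systems}\label{app:machine}

\begin{proof}[Proof of Lemma~\ref{lem:machine}]
The tape of $\M$ initially contains ${\vdash}\,v\,\square\cdots\square\,{\dashv}$. The head starts on the first letter of $v$, never leaves the tape, and never writes or erases a marker. We may assume that $\M$ neither moves nor accepts during its first two steps, and that it idles forever after halting.

Write a configuration as a word of length $W$ over the alphabet $\Gamma$ of tape symbols and state--symbol pairs. Let $s_0s_1s_2\ldots$ be the concatenation of the successive configurations. There is a fixed function $\varphi:\Gamma^3\to\Gamma$ with
\[
s_i=\varphi(s_{i-W-1},s_{i-W},s_{i-W+1})\qquad\text{for }i>W.
\]
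It ignores its first argument when the middle one is a $\vdash$-cell, and its last argument when the middle one is a $\dashv$-cell. Let $u_0\ldots u_k={\vdash}\,v'\,\square\,{\dashv}\,{\vdash}$, where $v'$ is $v$ with the initial state attached to its first letter. Then $s_0\ldots s_W$ is this word with the blank $u_{k-2}$ repeated $W-k+1\ge1$ times.

\smallskip\noindent
\emph{Types.} A \emph{mode} is a number $j\in\{0,\dots,k\}$, with value $\val(j)=u_j$, or a triple in $\Gamma^3$, whose value is its image under $\varphi$. A triple is \emph{accepting} if its value contains the accepting state. A mode $j<k$ has the successor $j+1$, and the mode $k-2$ is also its own successor. The mode $k$ and the non-accepting triples have all triples as successors.

A \emph{forward type} is a pair of a mode and a \emph{phase} in $\Z/4\Z$. The \emph{start type} is $(0,0)$. There are also five \emph{return types} $\mathit{in},r_0,r_1,r_2,\mathit{out}$. We connect the types by arcs with integer \emph{offsets}:
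\begin{itemize}
\item $(\mu,f)\to(\mu',f+1)$ with offset $2$, if $\mu'$ is a successor of $\mu$;
\item $(\mu,f)\to\mathit{in}$ with offset $1$, if $\mu$ is accepting;
\item $\mathit{in}\to r_0$, $r_j\to r_{(j+1)\bmod3}$ and $r_j\to\mathit{out}$, with offset $-2$;
\item $\mathit{out}\to(0,0)$ with offset $-(2W+1)$.
\end{itemize}
This digraph has no loops and no cycles of length two. Two arcs with the same source have the same offset, and so do two arcs with the same target.

Number the types $1,\dots,z$, put $b=3z^3+1$, and give the type $j$ the \emph{label} $a_j=j+bj^2+b^2j^3$. A sum of three labels determines the first three power sums of the types, and hence their multiset. Let $\Lambda$ be the set of all differences of two labels, including $0$. A nonzero member of $\Lambda$ determines the ordered pair of types. Moreover,
\begin{equation}\label{eq:star}
a_\pi+a_\rho-a_\sigma-a_\tau\in\Lambda\quad\Longrightarrow\quad\{\pi,\rho\}\cap\{\sigma,\tau\}\ne\emptyset .
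\end{equation}
Indeed, the premise gives an equality of multisets $\{\pi,\rho,\beta\}=\{\sigma,\tau,\alpha\}$, and $\pi,\rho$ cannot both be matched with $\alpha$.

Let $L$ be the largest label and $M=4L+1$. Every integer has a unique form $iM+g$ with $|g|\le2L$. The \emph{length} of an arc $\tau\to\tau'$ with offset $i$ is $iM+a_{\tau'}-a_\tau$. Distinct arcs have distinct nonzero lengths. Let $H$ be the set of these lengths.

\smallskip\noindent
\emph{The system.} Let $\beta\ne\alpha$ be forward types and $\delta\in\{W-1,W,W+1\}$. We call $(\beta,\alpha,\delta)$ a \emph{conflict} in two cases:
\begin{itemize}
\item the mode of $\alpha$ is a triple $(\gamma_{-1},\gamma_0,\gamma_1)$, and the value of the mode of $\beta$ differs from $\gamma_{W-\delta}$;
\item $\delta=W$, the mode of $\beta$ is $0$, and the mode of $\alpha$ is not $k$.
\end{itemize}
The system $\E$ consists of $1$ and the following polynomials:
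\begin{enumerate}
\item[(a)] $1+y^{|iM+g|}$, whenever $i$ is a sum of two or three offsets, $|g|\le2L$ and $g\notin\Lambda$;
\item[(b)] $1+y^{2\delta M+a_\alpha-a_\beta}$, for every conflict $(\beta,\alpha,\delta)$;
\item[(c)] $\sum_{h\in H}y^{h}-1$ and $\sum_{h\in H}y^{-h}-1$, each multiplied by the least power of $y$ that makes it a polynomial.
\end{enumerate}
There are only four offsets, and $z$, $L$ and $M$ are polynomial in $|v|$. This gives the stated bounds on the size, the degree and the running time.

Up to translation, a solution is the indicator of a finite nonempty set $S\subset\Z$. The constraints are invariant under $S\mapsto-S$.

\smallskip\noindent
\emph{If $\M$ accepts, there is a solution.} Let $s_N$ be the first symbol containing the accepting state. Then $N\ge2W\ge W+2$. To the \emph{cell} $2i$, where $0\le i\le N$, assign the forward type with phase $i\bmod4$ and the following mode: the mode that produces $s_i$ in the initial word if $i\le W$, and $(s_{i-W-1},s_{i-W},s_{i-W+1})$ otherwise. To the cells $2N+1,2N-1,\dots,2W+1$ assign $\mathit{in},r_0,r_1,\dots,\mathit{out}$. Let $S$ contain $iM+a_\tau$ for every cell $i$ with its type $\tau$.

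The difference of two distinct elements of $S$ has the form $iM+g$ with $i\ne0$ and $g\in\Lambda$. Hence (a) holds. A distance forbidden by (b) determines the two types and the distance between their cells. The true computation has no conflict, so (b) holds.

The assigned types form a cycle of arcs. So for every $t\in S$, both $t+H$ and $t-H$ meet $S$. For (c), it remains to show that no translate of $H$ or $-H$ contains two elements of $S$. Otherwise, there are distinct arcs $\tau\to\tau'$ and $\rho\to\rho'$ whose lengths differ by a difference of distinct elements of $S$. Their offsets then differ, and $a_{\tau'}+a_\rho-a_\tau-a_{\rho'}\in\Lambda$. By~\eqref{eq:star} and the absence of loops, $\tau=\rho$ or $\tau'=\rho'$. But then the offsets are equal, a contradiction.

\smallskip\noindent
\emph{If there is a solution, $\M$ accepts.} A \emph{typed walk} is a sequence $t_1,t_2,\dots$ in $S$ with a walk $\tau_1\to\tau_2\to\cdots$ such that each $t_{j+1}-t_j$ is the length of $\tau_j\to\tau_{j+1}$.

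Take any $t\in S$. By (c), there are arcs $\tau\to\tau'$ and $\rho\to\rho'$, of lengths $h$ and $h'$, with $t+h\in S$ and $t-h'\in S$. By (a), $a_{\tau'}+a_{\rho'}-a_\tau-a_\rho\in\Lambda$. So~\eqref{eq:star} gives $\rho'=\tau$ or $\tau'=\rho$. In the first case, $t-h',t,t+h$ is a typed walk. In the second case, $-t-h,-t,-t+h'$ is a typed walk in $-S$, and we replace $S$ by $-S$.

Every typed walk of at least three elements can be extended. Let its last three elements be $t_1,t_2,t_3$, with types $\tau_1,\tau_2,\tau_3$. These types are distinct. By (c), $t_4=t_3+h\in S$ for the length $h$ of some arc $\rho\to\rho'$. For $j=1,2$, apply (a) to $t_4-t_j$. This gives $a_{\tau_3}+a_{\rho'}-a_{\tau_j}-a_\rho\in\Lambda$, and hence $\rho=\tau_3$ or $\rho'=\tau_j$. Since $\tau_1\ne\tau_2$, we get $\rho=\tau_3$, as required.

As $S$ is finite, some element occurs twice with the same type. We obtain a closed typed walk whose offsets sum to zero. It cannot use only forward types or only return types, so it passes through the start type. Cut it into rounds from start type to start type, and choose a round whose offsets have a nonnegative sum. If this round has $N$ arcs of offset $2$, its sum is at most $2N+1-4-(2W+1)$. Hence $N\ge W+2$.

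The forward elements of this round are $t+2iM+a_{\tau_i}$ for $0\le i\le N$ and some fixed $t$, where $\tau_i$ has phase $i\bmod4$. Since $W\equiv2\pmod4$, we have $\tau_i\ne\tau_{i+\delta}$ for $\delta\in\{W-1,W,W+1\}$. By (b), no $(\tau_i,\tau_{i+\delta},\delta)$ is a conflict.

In particular, $\tau_W$ has mode $k$. So the values of the modes of $\tau_0,\dots,\tau_W$ are $s_0,\dots,s_W$, and all later modes are triples. By induction, for $i>W$ the mode of $\tau_i$ is $(s_{i-W-1},s_{i-W},s_{i-W+1})$, with value $s_i$. The mode of $\tau_N$ is accepting, so $\M$ accepts within $N$ steps. Finally, the diameter of $S$ is at least $2NM-L\ge N$.
\end{proof}

\section{Proofs for Section~\ref{sec:lower}: The Carrier and the Signatures}\label{app:ingredients}

\begin{proof}[Proof of Lemma~\ref{lem:carrier}]
It suffices to find one polynomial $R_0$ that satisfies the claim for $n=m$. For $n=m^s$ we then take $R=\prod_{i=0}^{s-1}R_0(x^{m^i})$. Since $R_0$ is fixed, its construction need not be efficient.

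Let $k$ be large. Theorem~\ref{thm:flat} gives constants $c,C>0$ and a sum $A(\theta)=\sum_{|j|\le k}a_je^{ij\theta}$ with $a_j=\pm1$ and $c\sqrt k\le|A|\le C\sqrt k$. Bernstein's inequality for derivatives gives $|A'|\le Ck^{3/2}$. The coefficients $(1+a_j)/2$ lie in $\{0,1\}$, but their constant part may cancel $A/2$ near $\theta=0$. We smooth the constant part, add an imaginary correction on a short arc, and round. Put
\[
h=\lceil k^{0.9}\rceil,\quad N=\lceil k^{1.01}\rceil,\quad\theta_0=k^{-0.6},\quad\tau=k^{-1.005},\quad\eta=Ck^{-0.1},\quad\kappa=\tfrac12-2\eta .
\]
The Fej\'er kernel $\mathcal K_N(\theta)=\sum_j(1-|j|/N)_+\,e^{ij\theta}$ satisfies $0\le\mathcal K_N(\theta)\le\pi^2/(N\theta^2)$ for $0<|\theta|\le\pi$. Hence its normalized mass outside $[-\tau,\tau]$ is $O(1/(N\tau))=o(1)$.

Let $\rho_j=\bigl((k+h-|j|)_+-(k-|j|)_+\bigr)/(2h)$, so that $\rho_j=1/2$ for $|j|\le k$. The function
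\[
\rho(\theta)=\sum_j\rho_je^{ij\theta}=\frac{(k+h)\mathcal K_{k+h}(\theta)-k\mathcal K_k(\theta)}{2h}
\]
is real, and $|\rho(\theta)|\le\pi^2/(2h\theta^2)$.

Choose $s=\pm1$ with $s\operatorname{Im}A(\theta_0)\ge0$. Let $\Phi$ equal $isC\sqrt k$ on $(0,\theta_0)$, equal $-isC\sqrt k$ on $(-\theta_0,0)$, and vanish elsewhere on the circle. Its Fourier coefficients $\beta_j$ are real, and $|\beta_j|\le\eta$. Its Fej\'er mean $B=\mathcal K_N*\Phi$ is purely imaginary. With $a_j=0$ for $|j|>k$, define
\[
u_j=\rho_j+\kappa a_j+(1-|j|/N)_+(\eta+\beta_j),\qquad
u(\theta)=\sum_ju_je^{ij\theta}=\rho+\kappa A+\eta\mathcal K_N+B .
\]
All $u_j$ lie in $[0,1]$, and they vanish for $|j|\ge N$. Except for the indices with $k<|j|<k+h$, they are within $4\eta$ of $0$ or $1$. Thus $\sum_ju_j(1-u_j)=O(\eta N+h)=O(k^{0.91})$.

We claim that $|u|\ge(c/2-o(1))\sqrt k$ everywhere. The coefficients are real, so it suffices to consider $0\le\theta\le\pi$.
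\begin{itemize}
\item If $\theta\le\tau$, then $\rho(\theta)\ge k/2$ because $(k+h)\tau=o(1)$. So $\operatorname{Re}u\ge k/2-C\sqrt k$.
\item If $\tau\le\theta\le\theta_0-\tau$, then $B=isC\sqrt k+o(\sqrt k)$. So $|\operatorname{Im}u|\ge(C/2-o(1))\sqrt k$.
\item If $|\theta-\theta_0|\le\tau$, then $\rho+\eta\mathcal K_N=O(k^{0.3})$ and $A=A(\theta_0)+o(\sqrt k)$. Also $B=ist+o(\sqrt k)$ for some $t\ge0$. By the choice of $s$, we have $|\kappa A(\theta_0)+ist|\ge\kappa|A(\theta_0)|$.
\item If $\theta\ge\theta_0+\tau$, then $\rho+\eta\mathcal K_N=O(k^{0.3})$ and $B=o(\sqrt k)$. So $u=\kappa A+o(\sqrt k)$.
\end{itemize}
This proves the claim.

Now choose independent $\xi_j\in\{0,1\}$ with means $u_j$. For each fixed $\theta$, Bernstein's tail inequality, applied to the real and imaginary parts, shows that $|\sum_j(\xi_j-u_j)e^{ij\theta}|>k^{0.48}$ has probability $\exp(-\Omega(k^{0.05}))$. The derivative of this sum is $O(N^2)$. A union bound over $N^2$ equally spaced points therefore gives a choice of the $\xi_j$ for which the sum is $o(\sqrt k)$ everywhere.

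Multiplying $\sum_j\xi_jx^j$ by a suitable power of $x$, we obtain $R_0$ with $R_0(0)=1$, with degree less than $m=2N$, and with modulus at least $c\sqrt k/3$ on the circle. For large $k$, this exceeds $m^{0.49}=O(k^{0.4949})$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:signatures}]
We construct $\sigma_1,\dots,\sigma_r$ in turn, each from left to right. While constructing $\sigma_c$, we keep track of its correlations with all overlapping shifts of $R,J,\sigma_1,\dots,\sigma_{c-1}$, and of the sums $\sum_j\sigma_c[j]\sigma_c[j-h]$ for $1\le h<\ell$. There are $O(n^2)$ such sums, and by symmetry they cover all cases of the lemma. Choosing $\sigma_c[j]$ adds $\sigma_c[j]\,b$ to each partial sum, where $b\in\{-1,0,1\}$ is already known.

Let $\gamma=1+1/\lceil\sqrt\ell\rceil$, and consider the potential $\sum_s(\gamma^{s}+\gamma^{-s})$, where $s$ ranges over the current partial sums. Averaging over the two choices of the next sign multiplies each summand by at most $(\gamma+\gamma^{-1})/2\le1+1/(2\ell)$. We always take the sign that gives the smaller potential, which can be computed exactly in polynomial time. After $\ell$ steps the potential is still $O(n^2)$. Hence every sum satisfies $|s|=O(\log n/\log\gamma)=O(\sqrt\ell\log n)$.
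\end{proof}

\end{document}
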